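\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
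\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic invariance without compactness]{Stochastic invariance without compactness for square-root jump-diffusions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed subsets of a Hilbert space in which a semilinear stochastic partial differential equation (SPDE) with jumps can be solved from every starting point. Smoothness is required of the covariance only, so the volatility may be a square root. No compactness is assumed for the set, the semigroup or the coefficients. Instead, we show that smoothness of the covariance forces tightness, as a consequence of Pitt's theorem. The smoothness we need is sharp in the logarithmic scale. As applications we obtain existence and uniqueness of affine diffusions on arbitrary closed subsets, and nonnegative interest rate models with square-root volatility.
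\end{abstract}

\maketitle

\section{Introduction}

We study the jump-diffusion SPDE
\begin{align}\label{SPDE}
\left\{
\begin{array}{rcl}
dr_t & = & ( A r_t + \alpha(r_t) ) dt + \sigma(r_t) dW_t + \int_E \gamma(r_{t-},x) \tilde N(dt,dx) \medskip
\\ r_0 & = & h_0
\end{array}
\right.
\end{align}
in a separable Hilbert space $H$. Here $A$ generates a pseudo-contractive $C_0$-semigroup $(S_t)_{t\ge0}$, the process $W$ is a trace class Wiener process, and $\tilde N(dt,dx)=N(dt,dx)-F(dx)dt$ is a compensated Poisson random measure. As in \cite{ABI,AT}, a closed set $K\subset H$ is called \emph{invariant} if for every $h_0\in K$ there is a weak solution of \eqref{SPDE} with values in $K$. This property is also known as viability.

Let us recall what is known. For locally Lipschitz coefficients of linear growth there is a unique solution, and the question is only where it lives. Tappe \cite{T17,T22} treats closed convex cones which are generated, or approximately generated, by an unconditional Schauder basis. By \cite[Thm.~5.1]{T22}, such a cone is invariant if the semigroup and the jumps preserve it and
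\begin{align}\label{cone-cond}
\la h^*,\alpha(h)\ra-\int_E\la h^*,\gamma(h,x)\ra F(dx)\ge0,\qquad \sigma(h)^*h^*=0
\end{align}
for all $h\in K$ and all generating functionals $h^*$ with $\la h^*,h\ra=0$. For arbitrary closed sets, smooth $\sigma$ and $\gamma=0$, invariance is characterized by a semigroup version of Nagumo's condition for the Stratonovich drift; see \cite{Nak,NT}.

Many natural models on a set with boundary, among them affine and polynomial processes, have a square-root volatility and are not covered by these results. For them only the covariance $C=\sigma\sigma^*$ is smooth, and the existence of a solution is part of the problem. In finite dimension this case was settled in \cite{ABI} and, with jumps, in \cite{AJ}. The closest result in infinite dimension is due to Abi Jaber and Tappe \cite{AT}. They characterize invariance for $C$ of class $C^2$ under four restrictions: $A=0$, there are no jumps, each $C(h)$ has finite rank (unless $\sigma$ itself is smooth), and $K$ has the \emph{Heine--Borel property}, that is, its bounded closed subsets are compact.

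The last restriction excludes the whole space, balls, spheres, and the positive cone of every infinite dimensional $L^2$-space. It is there because weak solutions are constructed by a compactness argument, and because Peano's theorem is false in infinite dimension \cite{God,Yorke}. For the same reason, the constructions of affine and polynomial processes in \cite{STY} and \cite{CLS} use a compact embedding and a compactified state space, respectively.

The purpose of this paper is to remove all four restrictions. Suppose that the coefficients are continuous and of linear growth, that $\alpha$ and $\gamma$ are locally Lipschitz as in \cite{T22}, and that $C$ extends from $K$ to a mapping $H\to L_1(H)$ with locally Lipschitz derivative. The extension need not be nonnegative outside $K$. For $h\in K$ let $\lambda_j$ be the positive eigenvalues of $C(h)$, with orthonormal eigenvectors $e_j$, and define the corrected drift
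\begin{align}\label{alpha-eps}
\alpha_\eps(h):=\alpha(h)-\frac12\sum_{\lambda_j>\eps}DC(h)[e_j]e_j-\int_{\{\|\gamma(h,x)\|>\eps\}}\gamma(h,x)F(dx),\quad \eps>0.
\end{align}
Our main result (Theorem \ref{thm-main}) states that an arbitrary closed set $K$ is invariant if and only if every $h\in K$ satisfies
\begin{align}
\label{c1} &h+\gamma(h,x)\in K\quad\text{for $F$-almost all $x\in E$,}\\
\label{c2} &C(h)u=0\quad\text{for all proximal normals $u$ to $K$ at $h$,}\\
\label{c3} &\lim_{\eps\downarrow0}\,\liminf_{t\downarrow0}\frac1t\,\delta_K\big(S_th+t\alpha_\eps(h)\big)=0.
\end{align}
Here $\delta_K(w):=\sup_{\|u\|\le1}\big(d_K(w+u)^2-\|u\|^2\big)$ is a relaxation of the distance function $d_K$. For convex sets it can be replaced by $d_K$, but in general it cannot (Example \ref{ex-relaxed}). At points $h\in\cD(A)$, condition \eqref{c3} says that
\begin{align}\label{c3n}
\la u,Ah+\alpha(h)\ra-\frac12\sum_j\la u,DC(h)[e_j]e_j\ra-\int_E\la u,\gamma(h,x)\ra F(dx)\le0
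\end{align}
for all proximal normals $u$. This is the condition known from \cite{ABI,AJ,AT}. If the semigroup preserves $K$, as assumed in \cite{T22}, it suffices to check \eqref{c3n} on $K$ without the term $Ah$ (Theorem \ref{thm-normal}). For $A=0$, invariance is also equivalent to the positive maximum principle (Corollary \ref{cor-pmp}). This gives a version of the existence theorem \cite[Thm.~4.5.4]{EK} without local compactness.

The reason why no compactness is needed is the following. Tightness requires control of the variance which the noise puts into remote coordinates, that is, of the tail of the diagonal of $C(h)$. Expand $C(h)$ around a finite dimensional approximation $g$ of $h$. The remainder is quadratic in $h-g$ and is absorbed by Gronwall's lemma. The linear term $DC(g)[h-g]$ is too large for that. However, its diagonal defines a bounded operator from $H$ to $\ell^1$, and every such operator is compact by Pitt's theorem \cite{Pitt}. The argument still works if $DC$ has the modulus of continuity $s\log(1/s)$. For the modulus $s\log^\kappa(1/s)$ with any $\kappa>1$ the theorem is false (Proposition \ref{prop-sharp}).

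Several tools come from earlier work. Approximate solutions built from short steps inside $K$ go back to \cite{ADP}; see \cite{Gor} for SPDEs. Tightness via a measure of noncompactness appears in \cite{JKR}, under a Lipschitz-type condition on the volatility. We eliminate the semigroup by the moving frame of \cite{FTT}, and we use flows of tangent vector fields in the spirit of \cite{BQRT,ABI}. The noise is of trace class throughout, and uniqueness is only addressed in the applications.

The plan of the paper is as follows. Section \ref{sec-sets} contains the geometric preliminaries. In Section \ref{sec-tail} we show that smooth covariances satisfy a tail condition, and in Section \ref{sec-cont} we construct solutions under this condition. Section \ref{sec-main} contains the main result, Section \ref{sec-sharp} the counterexamples, and Section \ref{sec-app} the applications. Appendix \ref{app} passes from a martingale problem to a weak solution.

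\section{Closed subsets of Hilbert spaces}\label{sec-sets}

This section collects the properties of the relaxed distance. Throughout the paper, $K\subset H$ is nonempty and closed, and $\|S_t\|\le e^{\beta t}$ for some $\beta\ge0$. The letter $c$ denotes constants which may change from line to line. A \emph{random point of $K$} is a square integrable $K$-valued random variable on some probability space.

\begin{definition}
For $h\in K$ we set
\[
\cN^1(h):=\{u\in H:\|u\|\le1\text{ and }2\la u,g-h\ra\le\|g-h\|^2\text{ for all }g\in K\}.
\]
The elements of $\cN(h):=\R_+\cN^1(h)$ are the \emph{proximal normals} to $K$ at $h$.
\end{definition}

\begin{lemma}\label{lem-minimax}
For all $w\in H$ we have
\[
\delta_K(w)=\inf_X\big(2\|\E X-w\|+\E\|X-w\|^2\big),
\]
where $X$ runs through the random points of $K$. In particular, $0\le\delta_K\le2d_K+d_K^2$, and the upper bound is attained if $K$ is convex.
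\end{lemma}

\begin{proof}
We have $d_K(w+u)^2-\|u\|^2=\inf_X\E[\|w-X\|^2+2\la u,w-X\ra]$. The expectation is affine in the law of $X$, and it is affine and weakly continuous in $u$. As the unit ball is weakly compact, the minimax theorem \cite[Thm.~2]{Fan} allows us to interchange $\sup_u$ and $\inf_X$. Constant $X$ give the upper bound. If $K$ is convex, then $\E X\in K$, which gives equality.
\end{proof}

For $h\in K$ and $v\in H$ we put
\[
\ell_h(v):=\liminf_{t\downarrow0}\frac1t\delta_K(S_th+tv).
\]
By Lemma \ref{lem-minimax}, for $a\in\R_+$ we have $\ell_h(v)\le a$ if and only if along some sequence $t\downarrow0$ there are random points $X=X_t$ of $K$ such that $Z:=X-S_th$ satisfies
\begin{align}\label{ell}
2\|\E Z-tv\|+\E\|Z\|^2\le at+o(t).
\end{align}
Indeed, $\E\|Z-tv\|^2=\E\|Z\|^2+O(t^2)$ whenever $\E Z=O(t)$. Note that \eqref{ell} implies $X\to h$ in $L^2$.

\begin{lemma}\label{lem-ell}
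Let $h\in K$ and $v\in H$.
\begin{enumerate}
\item If $\mu$ is a finite measure on $K-h$ with finite second moment, then $\ell_h(v+\int z\,\mu(dz))\le\ell_h(v)+\int\|z\|^2\mu(dz)$.
\item If $h\in\cD(A)$, then $\ell_h(v)=2\sup_{u\in\cN^1(h)}\la u,Ah+v\ra$.
\item If $S_tK\subset K$ for all $t\ge0$, then $\ell_h(v)\le2\sup_{u\in\cN^1(h)}\la u,v\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the law of $X$ in \eqref{ell} by
\begin{align}\label{mix}
(1-t\mu(H))\,\mathrm{law}(X)+t\mu(\,\cdot-h).
\end{align}
Up to $o(t)$, this adds $t\int z\,\mu(dz)$ to $\E Z$ and $t\int\|z\|^2\mu(dz)$ to $\E\|Z\|^2$.

(2) Write $S_th+tv=h+tw_t$, so that $w_t\to w:=Ah+v$. Let $u\in\cN^1(h)$ with $\|u\|<1$. Then $d_K(h+u)=\|u\|$, and for small $t$ we get
\[
\delta_K(h+tw_t)\ge d_K(h+u)^2-\|u-tw_t\|^2=2t\la u,w\ra+o(t).
\]
As $\cN^1(h)$ is convex and contains $0$, this proves ``$\ge$''. Conversely, choose $u_t$ in the unit ball such that
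\[
\delta_K(h+tw_t)-t^2\le\|h+tw_t-g\|^2+2\la u_t,h+tw_t-g\ra\quad\text{for all $g\in K$.}
\]
Along some sequence $t\downarrow0$ the $u_t$ converge weakly to a vector $u$. Since $\delta_K\ge0$, we obtain $u\in\cN^1(h)$. The choice $g=h$ gives $\ell_h(v)\le2\la u,w\ra$.

(3) Apply (2) to the trivial semigroup. This gives random points $X$ such that $Z=X-h$ satisfies \eqref{ell} with $a=2\sup_{u\in\cN^1(h)}\la u,v\ra$. Then $S_tX$ is a random point of $K$, and $S_tX-S_th=S_tZ$ satisfies \eqref{ell} with the same $a$.
\end{proof}

\section{Smooth covariances and the tail condition}\label{sec-tail}

We now fix the stochastic framework and isolate the property which replaces compactness. Let $U_0$ be the Cameron--Martin space of $W$, and let $L_2^0(H)$ be the space of Hilbert--Schmidt operators from $U_0$ to $H$. Let $E$ be a standard Borel space with a $\sigma$-finite measure $F$. The mappings $\alpha:H\to H$, $\sigma:H\to L_2^0(H)$ and $\gamma:H\times E\to H$ are measurable, and $\sigma^j(h)$ denotes the image under $\sigma(h)$ of the $j$-th vector of an orthonormal basis of $U_0$. A \emph{weak solution} of \eqref{SPDE} is a c\`adl\`ag adapted process $r$, on some stochastic basis carrying $W$ and $N$, such that
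\begin{align*}
r_t=S_th_0&+\int_0^tS_{t-s}\alpha(r_s)ds+\int_0^tS_{t-s}\sigma(r_s)dW_s\\
&+\int_0^t\!\int_ES_{t-s}\gamma(r_{s-},x)\tilde N(ds,dx),\quad t\ge0.
\end{align*}
For $h\in K$ let $\nu(h,\cdot)$ be the image of $F$ under $\gamma(h,\cdot)$, restricted to $H\setminus\{0\}$, and let
\[
C(h):=\sigma(h)\sigma(h)^*,\qquad J(h):=\int z\otimes z\,\nu(h,dz).
\]
Fix an orthonormal basis $(f_k)$ of $H$. For $n\ge0$ let $P_n$ be the orthogonal projection onto the span of $f_1,\dots,f_n$, let $Q_n:=\Id-P_n$, and set
\[
q_n(h):=\|Q_n\alpha(h)\|^2+\tr(Q_nC(h))+\tr(Q_nJ(h)).
\]
We write $L_1(H)$ for the space of trace class operators. The following assumption is in force from now on.

\begin{assumption}\label{ass}
We have $q_0(h)\le c(1+\|h\|^2)$ on $K$. The mappings $\alpha:K\to H$ and $C:K\to L_1(H)$ are continuous, and the finite measure $\|z\|^2\nu(h,dz)$ is weakly continuous in $h\in K$.
\end{assumption}

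This holds if $\alpha$, $\sigma$ and $\gamma:H\to L^2(F;H)$ are continuous and of linear growth. Below, \emph{locally Lipschitz} means Lipschitz on bounded sets. Let
\[
\omega(s):=s\log(e+1/s),\qquad\omega(0):=0.
\]
The function $\omega$ is continuous, concave and increasing. It satisfies $s\le\omega(s)$, $s\omega(s)\le2\omega(s^2)$ and $\int_0^1ds/\omega(s)=\infty$.

\begin{definition}
A mapping $\Psi:K\to L_1(H)$ is \emph{regular} if it has a $C^1$ extension $\Psi:H\to L_1(H)$ such that on every bounded set $\|D\Psi(h)-D\Psi(g)\|\le c\,\omega(\|h-g\|)$.
\end{definition}

\begin{definition}
The \emph{tail condition} holds if for every $R>0$ there is $L>0$ such that
\begin{align}\label{tail}
\limsup_{n\to\infty}\ \sup_{h\in K,\,\|h\|\le R}\big(q_n(h)-L\,\omega(\|Q_lh\|^2)\big)\le0\quad\text{for all $l\in\N$.}
\end{align}
\end{definition}

\begin{lemma}\label{lem-pitt}
For every bounded linear operator $T:H\to L_1(H)$ we have
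\[
p_n(T):=\sup_{\|z\|\le1}|\tr(Q_nT(z))|\to0\quad\text{as $n\to\infty$.}
\]
\end{lemma}

\begin{proof}
The operator $z\mapsto(\la T(z)f_k,f_k\ra)_k$ is bounded from $H$ to $\ell^1$. It is compact, because bounded sequences in $H$ have weakly convergent subsequences, and weakly convergent sequences in $\ell^1$ converge in norm. On a compact subset of $\ell^1$ the tail sums tend to zero uniformly.
\end{proof}

\begin{proposition}\label{prop-tail}
Suppose that
\begin{enumerate}
\item $\alpha$ is locally Lipschitz,
\item $C$ is regular or $\sigma$ is locally Lipschitz,
\item $J$ is regular or $\gamma:H\to L^2(F;H)$ is locally Lipschitz.
\end{enumerate}
Then the tail condition holds.
\end{proposition}

\begin{proof}
We treat the three terms of $q_n$ separately. Fix $R$ and $l$. For $h\in K$ with $\|h\|\le R$, the point $g:=P_lh$ lies in the compact set $\Gamma:=\{g\in P_lH:\|g\|\le R\}$. The constants below depend on $R$, but not on $l$. We have
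\[
\|Q_n\alpha(h)\|^2\le2\|Q_n\alpha(g)\|^2+c\|Q_lh\|^2,
\]
and the first term on the right tends to zero uniformly in $g\in\Gamma$. The same argument applies to $\tr(Q_nC)=\|Q_n\sigma\|^2$ and to $\tr(Q_nJ)=\|Q_n\gamma\|^2_{L^2(F;H)}$ in the Lipschitz cases. If $\Psi\in\{C,J\}$ is regular, Taylor's formula gives
\[
\tr(Q_n\Psi(h))\le|\tr(Q_n\Psi(g))|+R\,p_n(D\Psi(g))+c\,\omega(\|Q_lh\|^2).
\]
As functions of $g$, the first two terms are equicontinuous, and they tend to zero pointwise by Lemma \ref{lem-pitt}. Hence they tend to zero uniformly on $\Gamma$.
\end{proof}

Next we introduce the generator with frozen coefficients. Let $\cT$ be the space of all $f\in C^2(H)$ such that
\[
|f|:=\max\big\{\|Df(0)\|,\ \sup\nolimits_z\|D^2f(z)\|,\ \mathrm{Lip}(D^2f)\big\}<\infty.
\]
Let $\cT^*$ be the Banach space of linear functionals which are bounded for this seminorm, with norm $\|\cdot\|_*$. For $h\in K$ we define $\cL_h\in\cT^*$ by
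\begin{align*}
\cL_hf:={}&\la Df(0),\alpha(h)\ra+\frac12\tr(D^2f(0)C(h))\\
&+\int\big(f(z)-f(0)-\la Df(0),z\ra\big)\nu(h,dz).
\end{align*}
For $w\in H$ and $s\in[0,1]$ we also put $\cL_h^{w,s}f:=\cL_h[f(w+S_s\,\cdot\,)]$.

\begin{lemma}\label{lem-gen}
We have $\|\cL_g^{w,s}\|_*\le c(1+\|g\|^2+\|w\|^2)$ for $g\in K$. Moreover, $\cL_g^{w,s}\to\cL_h$ in $\cT^*$ as $(g,w,s)\to(h,0,0)$.
\end{lemma}

\begin{proof}
Let $|f|\le1$. The bound follows from $\|Df(w)\|\le1+\|w\|$ and linear growth. The functions $(f(z)-f(0)-\la Df(0),z\ra)/\|z\|^2$ are uniformly bounded and equicontinuous on $H\setminus\{0\}$. Weak convergence of measures is uniform over such families \cite[Thm.~3.1]{Rao}. Hence $\cL_g\to\cL_h$ in $\cT^*$.

For $\|w\|\le1$ we have $\|\cL_g^{w,s}-\cL_h^{w,s}\|_*\le c\|\cL_g-\cL_h\|_*$, so it remains to consider $g=h$. The drift terms converge uniformly in $f$. For $\lambda\in[0,1]$ and $z\in H$,
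\begin{multline*}
|D^2f(w+\lambda S_sz)(S_sz,S_sz)-D^2f(\lambda z)(z,z)|\\
\le c\|z\|^2\min\{1,\|w\|+\|S_sz-z\|\}+c\|z\|\,\|S_sz-z\|.
\end{multline*}
By Taylor's formula and dominated convergence, the jump terms converge uniformly in $f$. For the trace terms take $\lambda=0$ and sum over $z=\sigma^j(h)$.
\end{proof}

\begin{remark}\label{rem-HB}
By Lemma \ref{lem-gen} the functions $q_n$ are continuous on $K$, and they decrease to zero. By Dini's theorem, the tail condition is therefore automatic if $K$ has the Heine--Borel property.
\end{remark}

\section{The invariance result for continuous coefficients}\label{sec-cont}

Here we show that, under the tail condition, short steps inside $K$ can be assembled into a solution. For $h\in K$, $t>0$ and a random point $X$ of $K$ we set
\[
\err(h,t,X):=\sup_{|f|\le1}\Big|\frac1t\E[f(X-S_th)-f(0)]-\cL_hf\Big|.
\]

\begin{definition}
The \emph{tangency condition} holds if for all $h\in K$ and $\eps>0$ there are $t\in(0,\eps]$ and a random point $X$ of $K$ with $\err(h,t,X)<\eps$.
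\end{definition}

\begin{lemma}\label{lem-nec}
If $r$ is a $K$-valued weak solution with $r_0=h$, then $\err(h,t,r_t)\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Linear growth, stopping and Gronwall's lemma give $\sup_{s\le1}\E\|r_s\|^2<\infty$, and hence $\E\|r_s-h\|^2\to0$ as $s\downarrow0$. Fix $t\le1$, and for $s\le t$ let
\[
\zeta_s:=\int_0^sS_{t-u}\Big(\alpha(r_u)du+\sigma(r_u)dW_u+\int_E\gamma(r_{u-},x)\tilde N(du,dx)\Big).
\]
Then $\zeta_t=r_t-S_th$ and $\E\sup_{s\le t}\|\zeta_s\|^2\le ct$. It\^o's formula gives
\[
\E[f(\zeta_t)-f(0)]=\E\int_0^t\cL_{r_s}^{\zeta_s,t-s}f\,ds,
\]
since the local martingale part has an integrable supremum. By Lemma \ref{lem-gen}, for every $\eta>0$ there is $c_\eta$ such that $\|\cL_g^{w,s}-\cL_h\|_*\le\eta+c_\eta(\|g-h\|^2+\|w\|^2+s)$ for all $g,w,s$. The claim follows.
\end{proof}

For the next three lemmas we assume the tangency condition and fix $h_0\in K$. Let $\eps\in(0,1]$. By Lemma \ref{lem-gen}, the function $\err(\cdot,t,X)$ is continuous on $K$. As $K$ is separable, there are countably many pairs $(t_i,X_i)$ with $t_i\le\eps$ such that the relatively open sets $O_i:=\{\err(\cdot,t_i,X_i)<\eps\}$ cover $K$. Put $i(h):=\min\{i:h\in O_i\}$. Note that $t_{i(h)}$ is locally bounded away from zero.

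Let $(h_j)_{j\ge0}$ be the Markov chain in $K$ which starts at $h_0$ and moves from $h$ according to the law of $X_{i(h)}$. Let $\E_j$ be the conditional expectation given $\cG_j:=\sigma(h_0,\dots,h_j)$, and set
\[
\Delta_j:=t_{i(h_j)},\qquad T_j:=\Delta_0+\dots+\Delta_{j-1},\qquad Z_j:=h_{j+1}-S_{\Delta_j}h_j.
\]
The time $T_{j+1}$ is $\cG_j$-measurable. Testing with linear functions and with $\frac12\|Q_nz\|^2$ shows that, for all $n\ge0$,
\begin{align}\label{step}
\|Q_n\E_jZ_j\|^2\le2\Delta_j^2(q_n(h_j)+\eps),\qquad\E_j\|Q_nZ_j\|^2\le2\Delta_j(q_n(h_j)+\eps).
\end{align}

By the dilation theorem \cite[Thm.~I.8.1]{SzN}, there are a separable Hilbert space $\cH\supset H$ and a strongly continuous unitary group $(U_t)$ on $\cH$ with $\pi U_t|_H=e^{-\beta t}S_t$ for $t\ge0$, where $\pi$ is the orthogonal projection onto $H$. We set $\Pi_t:=e^{\beta t}\pi U_t$ and $G_s:=e^{-\beta s}U_{-s}|_H$, so that $\Pi_tG_s=S_{t-s}$ for $s\le t$. Then
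\[
y_j:=h_0+\sum_{i<j}G_{T_{i+1}}Z_i\in\cH\quad\text{satisfies}\quad h_j=\Pi_{T_j}y_j.
\]
Fix a horizon $T$, and let $M$ bound $\|\Pi_s\|$ and $\|G_s\|$ for $s\le T+1$. Let $\hat P_k,\hat Q_k$ be the analogues of $P_k,Q_k$ in $\cH$, and put
\[
a_{k,n}:=\sup_{s\le T+1}\|\hat Q_kG_sP_n\|,\qquad b_{l,k}:=\sup_{s\le T+1}\|Q_l\Pi_s\hat P_k\|.
\]
By strong continuity, both quantities tend to zero when the first index tends to infinity and the second is fixed. Also $a_{k,0}=0$.

Let $R>0$, and let $B_j\in\cG_j$ be events with $B_j\subset\{T_{j+1}\le T,\|y_j\|\le R\}$. We claim that
\begin{multline}\label{basic}
\E\sup_i\Big\|\sum_{j<i}\one_{B_j}\hat Q_k(y_{j+1}-y_j)\Big\|^2\\
\le c\,\E\sum_j\one_{B_j}\Delta_j\big(a_{k,n}^2(q_0(h_j)+1)+q_n(h_j)+\eps\big),
\end{multline}
where $c$ depends only on $T$ and $M$. To see this, split $Z_j$ into $\E_jZ_j$ and $Z_j-\E_jZ_j$. Apply the Cauchy--Schwarz inequality with weights $\Delta_j$ to the first sum and Doob's inequality to the second. Then use $\|\hat Q_kG_sz\|\le a_{k,n}\|z\|+M\|Q_nz\|$ and \eqref{step}. The first sum converges absolutely and the second is an $L^2$-bounded martingale, so the series in \eqref{basic} also converges almost surely.

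\begin{lemma}\label{lem-apriori}
We have $T_j\to\infty$ almost surely, and $\E\sup_{j:T_j\le T}\|y_j\|^2\le c$ with $c$ independent of $\eps$.
\end{lemma}

\begin{proof}
For $t\le T$ let $B_j(t):=\{T_{j+1}\le t,\ \max_{i\le j}\|y_i\|\le R\}$ and
\[
u(t):=\E\sup_i\Big\|h_0+\sum_{j<i}\one_{B_j(t)}(y_{j+1}-y_j)\Big\|^2<\infty.
\]
On $B_j(t)$, the supremum which defines $u(s)$ is at least $\|y_j\|^2$ for $s\in[T_j,T_{j+1})$. Thus \eqref{basic} with $k=n=0$ gives $u(t)\le c+c\int_0^tu(s)ds$, with $c$ independent of $R$ and $\eps$. Gronwall's lemma and $R\to\infty$ yield the moment bound.

On the event $\{\sup_jT_j\le T\}$, the sequence $(y_j)$ is therefore almost surely bounded. So for some integer $R$ all the events $B_j(T)$ occur, and $(y_j)$ converges. Then $h_j=\Pi_{T_j}y_j$ converges in $K$, and so $\inf_j\Delta_j>0$. This contradicts $\sup_jT_j\le T$. Hence this event is null for every $T$.
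\end{proof}

For $s\in[T_j,T_{j+1})$ we put $Y_s:=y_j$, $\underline s:=T_j$, $\overline s:=T_{j+1}$ and $\bar r_s:=h_j=\Pi_{\underline s}Y_s$. We write $Y^m$ and $\bar r^m$ for these processes when $\eps=1/m$.

\begin{lemma}\label{lem-tight}
Assume the tail condition. For all $T,\eta>0$ there is a compact set $\Gamma\subset\cH$ such that
\begin{align}\label{contain}
\inf_m\PP(Y^m_s\in\Gamma\text{ for all }s\le T)\ge1-\eta.
\end{align}
Moreover, $(Y^m)_m$ is tight in the Skorokhod space $D(\R_+;\cH)$.
\end{lemma}

\begin{proof}
Fix $R$, and let $\tau=\tau^m:=\inf\{s:\|Y^m_s\|>R\}$. For $t\le T$ we measure the lack of compactness by
\[
\psi_k(t):=\limsup_{m\to\infty}\E\sup_{s\le t}\|\hat Q_kY^m_{s\wedge\tau}\|^2,\qquad\psi(t):=\lim_{k\to\infty}\psi_k(t).
\]
These functions are bounded and nondecreasing in $t$. Apply \eqref{basic} to the events $B_j(t)$, and let $m\to\infty$ and then $k\to\infty$. Since $\|\bar r^m_s\|\le MR$ for $s<\tau$, Fatou's lemma gives
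\begin{align}\label{psi}
\psi(t)\le c\int_0^t\limsup_{m\to\infty}\E\big[\one_{\{s<\tau\}}q_n(\bar r^m_s)\big]ds\quad\text{for all $n$.}
\end{align}
Let $L$ be the constant in \eqref{tail} for the radius $MR$. Then $q_n(h)\le\eta_{n,l}+L\omega(\|Q_lh\|^2)$ for $h\in K$ with $\|h\|\le MR$, where $0\le\eta_{n,l}\to0$ as $n\to\infty$. For $s<\tau$ and all $k,l$ we also have
\[
\|Q_l\bar r^m_s\|\le b_{l,k}R+M\|\hat Q_kY^m_s\|.
\]
Hence \eqref{psi} and Jensen's inequality yield
\[
\psi(t)\le cT\eta_{n,l}+cL\int_0^t\omega\big(2b_{l,k}^2R^2+2M^2\psi_k(s)\big)ds.
\]
Let $n\to\infty$, then $l\to\infty$, then $k\to\infty$. We obtain $\psi(t)\le cL\int_0^t\omega(2M^2\psi(s))ds$, and Osgood's lemma shows that $\psi=0$.

By Lemma \ref{lem-apriori} we have $\PP(\tau^m\le T)\le c/R^2$, and $R$ was arbitrary. Each single $Y^m$ takes finitely many values on $[0,T]$. It follows that
\[
\lim_{k\to\infty}\sup_m\PP\Big(\sup_{s\le T}\|\hat Q_kY^m_s\|>\delta\Big)=0\quad\text{for all $\delta>0$.}
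\]
So \eqref{contain} holds for the compact set $\Gamma=\{y:\|y\|\le R,\ \|\hat Q_{k_i}y\|\le1/i\text{ for all }i\}$ if $R$ and the $k_i$ are large enough.

Finally, let $\delta>0$ and let $\vartheta\le T-\delta$ be a stopping time of $Y^m$. The path of $Y^m$ on $[0,T_{j+1})$ is $\cG_j$-measurable, so $B_j:=B_j(T)\cap\{\vartheta<T_{j+1}\le\vartheta+\delta\}$ belongs to $\cG_j$. Thus \eqref{basic} gives
\[
\E\|Y^m_{(\vartheta+\delta)\wedge\tau}-Y^m_{\vartheta\wedge\tau}\|^2\le c(1+R^2)(\delta+1/m).
\]
Together with \eqref{contain}, Aldous' criterion \cite[Thm.~16.11]{Kal} proves tightness.
\end{proof}

Let $\cT_0$ be the set of all $\varphi\in C^2(\cH)$ with bounded support and Lipschitz second derivative. For $s\ge0$, $h\in K$ and $y\in\cH$ we set
\[
\Lambda\varphi(s,h,y):=\cL_h[\varphi(y+G_s\,\cdot\,)].
\]

\begin{lemma}\label{lem-limit}
Assume the tail condition, and let $Y$ be the limit in law of a subsequence of $(Y^m)$. Then $Y_0=h_0$, $\E\sup_{t\le T}\|Y_t\|^2<\infty$ for all $T$, the process $r_t:=\Pi_tY_t$ takes its values in $K$, and
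\begin{align}\label{MP}
\varphi(Y_t)-\int_0^t\Lambda\varphi(s,r_s,Y_s)ds\quad\text{is a martingale for every $\varphi\in\cT_0$.}
\end{align}
\end{lemma}

\begin{proof}
The moment bound follows from Lemma \ref{lem-apriori}. By \eqref{contain} and strong continuity, $d_K(\Pi_tY^m_t)\le\|(\Pi_t-\Pi_{\underline t})Y^m_t\|\to0$ in probability. So $r_t\in K$ almost surely for all $t$ outside the countable set of fixed discontinuities of $Y$. By right-continuity, $r$ is $K$-valued.

Fix $T$ and $\varphi\in\cT_0$, and consider $\Lambda\varphi$ on the closed set of all $(s,h,y)\in[0,T+1]\times K\times\cH$ with $\|h\|\le M\|y\|$. It is continuous in $h$, uniformly in $(s,y)$, by Lemma \ref{lem-gen}. It is continuous in $(s,y)$ by dominated convergence. It is also bounded. Indeed, let $\varphi$ vanish outside the ball of radius $a$. For $\|y\|\le2a$ we use linear growth, and for $\|y\|>2a$ we have
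\[
|\Lambda\varphi(s,h,y)|\le\|\varphi\|_\infty\,\nu\big(h,\{2M\|z\|\ge\|y\|\}\big)\le c\,q_0(h)/\|y\|^2\le c.
\]
We extend $\Lambda\varphi$ from this set to a bounded continuous function on $[0,T+1]\times H\times\cH$.

Let $s<t\le T$, and let $\Xi$ be a bounded continuous function of the values of $Y^m$ at finitely many times in $[0,s]$. Then $\Xi\one_{\{s<T_{j+1}\le t\}}$ is $\cG_j$-measurable. By construction, on $\{T_{j+1}\le T\}$ we have
\[
\big|\E_j[\varphi(y_{j+1})-\varphi(y_j)]-\Delta_j\Lambda\varphi(T_{j+1},h_j,y_j)\big|\le c\Delta_j/m.
\]
We sum over $j$, noting that the partial sums are bounded, and obtain
\[
\E\Big[\Xi\Big(\varphi(Y^m_t)-\varphi(Y^m_s)-\int_s^t\Lambda\varphi(\overline u,\Pi_{\underline u}Y^m_u,Y^m_u)du\Big)\Big]\to0.
\]
By \eqref{contain} and uniform continuity on compact sets, we may replace $\overline u$ and $\underline u$ by $u$. If none of the times involved is a fixed discontinuity of $Y$, we can then pass to the limit in law. Right-continuity gives \eqref{MP}.
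\end{proof}

We can now state the result of this section.

\begin{theorem}\label{thm-tangency}
Suppose that Assumption \ref{ass} and the tail condition hold. Then $K$ is invariant for the SPDE \eqref{SPDE} if and only if the tangency condition holds.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem-nec}. Sufficiency follows from Lemmas \ref{lem-tight}, \ref{lem-limit} and \ref{lem-rep}.
\end{proof}

\begin{corollary}\label{cor-pmp}
Suppose in addition that $A=0$. Then $K$ is invariant if and only if the positive maximum principle holds: $\cL_hf\le0$ whenever $h\in K$ and $f\in\cT$ satisfy $f\le f(0)$ on $K-h$.
\end{corollary}

\begin{proof}
The tangency condition clearly implies the maximum principle. For the converse, define $\iota:H\to\cT^*$ by $\iota(z)f:=f(z)-f(0)$. Taylor's formula holds uniformly in $|f|\le1$, so $\iota$ is of class $C^2$ with bounded Lipschitz second derivative, and
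\[
\cL_h=D\iota(0)\alpha(h)+\frac12\sum_jD^2\iota(0)(\sigma^j(h),\sigma^j(h))+\int(\iota(z)-D\iota(0)z)\nu(h,dz).
\]
Hence for every $\Xi\in\cT^{**}$ the function $f:=\Xi\circ\iota$ belongs to $\cT$, and $\Xi(\cL_h)=\cL_hf$. If $\Xi\le0$ on $\iota(K-h)$, the maximum principle gives $\Xi(\cL_h)\le0$. By the Hahn--Banach theorem, for each $\eps>0$ there are finitely many $g_i\in K$ and $c_i\ge0$ with $\|\cL_h-\sum_ic_i\iota(g_i-h)\|_*<\eps$. For small $t$, let $X=g_i$ with probability $tc_i$, and $X=h$ otherwise. Then $\err(h,t,X)<\eps$.
\end{proof}

\section{The invariance result for smooth covariances}\label{sec-main}

In this section the tangency condition is converted into \eqref{c1}--\eqref{c3}. We assume that $C$ has a $C^1$ extension $H\to L_1(H)$.

Given $h\in K$, let $\theta$ be a smooth bump function which equals $1$ near $h$ and is supported in a ball on which $C$ and $DC$ are bounded. Then $\tilde C:=\theta C$ is bounded with bounded continuous derivative. For $v,g\in H$ let $\Phi(v,g)$ be the value at time $1$ of the solution of $\dot\xi=\tilde C(\xi)v$, $\xi_0=g$. Since $\ddot\xi=D\tilde C(\xi)[\tilde C(\xi)v]v$, we have
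\begin{align}\label{flow}
\Phi(v,g)=g+\tilde C(g)v+\frac12DC(h)[C(h)v]v+\|v\|^2\Theta(v,g),
\end{align}
where $\Theta$ is bounded and tends to zero as $(v,g)\to(0,h)$. With $\lambda_j,e_j$ as in \eqref{alpha-eps}, we put
\[
\rho_\eps:=\frac12\sum_{\lambda_j>\eps}DC(h)[e_j]e_j,\qquad\Sigma_\eps:=\sum_{\lambda_j\le\eps}\lambda_j+\int_{\{\|z\|\le\eps\}}\|z\|^2\nu(h,dz).
\]
Note that $\Sigma_\eps\to0$ as $\eps\downarrow0$, and that \eqref{c3} means $\ell_h(\alpha_\eps(h))\to0$.

\begin{lemma}\label{lem-c12}
If $K$ is invariant, then \eqref{c1} and \eqref{c2} hold for all $h\in K$.
\end{lemma}

\begin{proof}
Let $r$ be a $K$-valued weak solution with $r_0=h$. Let $f\in\cT$ be nonnegative, with support at positive distance from $K-h$. Then $f(r_t-S_th)=0$ for small $t$, so Lemma \ref{lem-nec} gives $\int f(z)\nu(h,dz)=\cL_hf=0$. This proves \eqref{c1}.

Let $v\in H$, $V:=\tilde C(\cdot)v$ and $n\in\N$. The process $n\theta(r_{s-})\sigma(r_{s-})^*v$ is bounded in $U_0$. By Girsanov's theorem, under an equivalent measure $\PP_n$ the process $r$ solves \eqref{SPDE} on $[0,1]$ with drift $\alpha+nV$. The compensator of $N$ is unchanged, because the density process is continuous. As $V$ is bounded, $\E_{\PP_n}\|r_t\|^2\le c$ for $t\le1/n$, uniformly in $n$. Hence, for $s\in[0,1]$,
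\[
\E_{\PP_n}\Big\|r_{s/n}-S_{s/n}h-\int_0^sS_{(s-u)/n}V(r_{u/n})du\Big\|^2\le\frac cn.
\]
Let $\xi$ solve $\dot\xi=V(\xi)$, $\xi_0=h$. Strong continuity and Gronwall's lemma give $\E_{\PP_n}\|r_{s/n}-\xi_s\|^2\to0$, and so $\xi_s\in K$. Letting $s\downarrow0$ shows that $\la u,C(h)v\ra\le0$ for all $u\in\cN(h)$. As $v$ is arbitrary, \eqref{c2} follows.
\end{proof}

\begin{lemma}\label{lem-flow}
Suppose that \eqref{c2} holds at every point of $K$. Then for all $h\in K$ and $v,w\in H$ we have $\Phi(v,K)\subset K$ and $\ell_h(w+C(h)v)\le\ell_h(w)$.
\end{lemma}

\begin{proof}
If $g\in K$ and $f\in\cT$ satisfy $f\le f(0)$ on $K-g$, then $Df(0)\in\cN(g)$, and so $\la Df(0),\tilde C(g)v\ra=0$. Thus the Lipschitz equation $\dot\xi=\tilde C(\xi)v$ satisfies the positive maximum principle. By Proposition \ref{prop-tail} and Corollary \ref{cor-pmp}, its flow preserves $K$.

For the second claim, replace $X$ in \eqref{ell} by $\Phi(tv,X)$. By \eqref{flow}, this adds $tC(h)v$ to $Z$, up to an error which is $o(t)$ in $L^2$.
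\end{proof}

To prove that \eqref{c3} is necessary, we remove the jumps from $r_t$ by reweighting, and the Gaussian part by running the flow backwards.

\begin{lemma}\label{lem-c3}
If $K$ is invariant, then $\ell_h(\alpha_\eps(h))\le\Sigma_\eps$ for all $h\in K$ and $\eps>0$.
\end{lemma}

\begin{proof}
Fix $h$ and $\eps$. Let $r$ be a $K$-valued weak solution with $r_0=h$, and put $Z:=r_t-S_th$. Set
\[
C^+:=\sum_{\lambda_j>\eps}\lambda_j^{-1}e_j\otimes e_j,\qquad P:=C(h)C^+=\sum_{\lambda_j>\eps}e_j\otimes e_j.
\]
For $0<\delta<\min\{\eps,1\}$ let $\chi:H\to[0,1]$ be a smooth radial function which equals $1$ near $0$ and vanishes for $\|z\|\ge\delta$. We write $o_\delta(1)$ for quantities which do not depend on $t$ and tend to zero with $\delta$.

Let $b$ be a continuous quadratic mapping from $H$ to $H$ or to $\R$. We apply Lemma \ref{lem-nec} to the functions $\chi$, $\chi\la u,\cdot\ra$ and $\chi\la u,b\ra$ with $\|u\|\le1$, which form a bounded subset of $\cT$. As $t\downarrow0$, we obtain $\E\chi(Z)\to1$ and, in norm,
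\begin{align}
\label{m1}\frac1t\E[\chi(Z)Z]&\to a:=\alpha(h)-\int(1-\chi(z))z\,\nu(h,dz),\\
\label{m2}\frac1t\E[\chi(Z)b(Z)]&\to\sum_j\lambda_jb(e_j)+\int\chi(z)b(z)\nu(h,dz)=\sum_j\lambda_jb(e_j)+o_\delta(1).
\end{align}
By Lemmas \ref{lem-c12} and \ref{lem-flow}, the point $X':=\Phi(-C^+Z,r_t)$ lies in $K$. Let $Z':=X'-S_th$, and let $t$ be so small that $\|S_th-h\|\le\delta$. We use \eqref{flow} and expand $\tilde C(S_th+Z)$ around $S_th$. On $\{\|Z\|\le\delta\}$ this gives
\[
\big\|Z'-(\Id-\tilde C(S_th)C^+)Z-b_0(Z)\big\|\le o_\delta(1)\|Z\|^2,
\]
where
\[
b_0(z):=-DC(h)[z]C^+z+\frac12DC(h)[Pz]C^+z.
\]
In particular, $\|Z'\|^2\le\|(\Id-P)Z\|^2+c\delta\|Z\|^2$ on this event. Note that $\sum_j\lambda_jb_0(e_j)=-\rho_\eps$.

Now consider $X'$ under the probability measure with density $\chi(Z)/\E\chi(Z)$. By \eqref{m1} and \eqref{m2}, criterion \eqref{ell} yields
\[
\ell_h\big((\Id-P)a-\rho_\eps\big)\le\sum_{\lambda_j\le\eps}\lambda_j+o_\delta(1).
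\]
Since $Pa=C(h)C^+a$, Lemma \ref{lem-flow} gives the same bound for $\ell_h(a-\rho_\eps)$. Finally,
\[
\alpha_\eps(h)=a-\rho_\eps+\int z\,\mu(dz),\qquad\mu(dz):=\one_{\{\|z\|\le\eps\}}(1-\chi(z))\nu(h,dz),
\]
and $\mu$ is a finite measure on $K-h$ by \eqref{c1}. Lemma \ref{lem-ell}(1) gives $\ell_h(\alpha_\eps(h))\le\Sigma_\eps+o_\delta(1)$. Let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem-suff}
If \eqref{c1}--\eqref{c3} hold for all $h\in K$, then the tangency condition holds.
\end{lemma}

\begin{proof}
Fix $h\in K$ and $\eta\in(0,1)$, and choose $\eps$ with $\ell_h(\alpha_\eps(h))<\eta$ and $\Sigma_\eps<\eta$. Along a sequence $t\downarrow0$ we take $X$ and $Z$ as in \eqref{ell}, with $v=\alpha_\eps(h)$ and $a=\eta$. Let
\[
\xi:=\sum_{\lambda_j>\eps}\pm\lambda_j^{-1/2}e_j,\qquad\zeta:=C(h)\xi,
\]
where the signs are independent, symmetric, and independent of $X$. Then $\E\xi=0$, $\E\|\zeta\|^2\le\tr C(h)$ and $\frac12\E[DC(h)[\zeta]\xi]=\rho_\eps$. By Lemma \ref{lem-flow}, $X':=\Phi(\sqrt t\,\xi,X)$ is a random point of $K$. By \eqref{flow}, the difference $Z':=X'-S_th$ satisfies
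\[
\|\E Z'-t(\alpha_\eps(h)+\rho_\eps)\|\le\eta t+o(t),\qquad\E\|Z'-\sqrt t\,\zeta\|^2\le\eta t+o(t).
\]
For $|f|\le1$ the function $\tilde f:=f-f(0)-\la Df(0),\cdot\ra$ satisfies
\[
|\tilde f(z+w)-\tilde f(z)|\le\|z\|\|w\|+\|w\|^2,\qquad\big|\tilde f(z)-\tfrac12D^2f(0)(z,z)\big|\le\|z\|^3.
\]
Therefore $\frac1t\E[f(Z')-f(0)]$ differs from
\[
\la Df(0),\alpha_\eps(h)+\rho_\eps\ra+\frac12\sum_{\lambda_j>\eps}\lambda_jD^2f(0)(e_j,e_j)
\]
by at most $c\sqrt\eta+o(1)$, uniformly in $f$, where $c$ depends only on $\tr C(h)$.

Let $X''$ be obtained from $X'$ by the mixture \eqref{mix} with $\mu(dz):=\one_{\{\|z\|>\eps\}}\nu(h,dz)$. By \eqref{c1}, it is a random point of $K$. The mixture adds $\int(f-f(0))d\mu+o(1)$ to the difference quotient, uniformly in $f$. The sum of the last display and $\int(f-f(0))d\mu$ differs from $\cL_hf$ by at most $\Sigma_\eps$. Hence $\err(h,t,X'')\le c\sqrt\eta+\eta+o(1)$, and $\eta$ was arbitrary.
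\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{thm-main}
Let $K\subset H$ be closed, and assume that
\begin{enumerate}
\item the semigroup is pseudo-contractive and Assumption \ref{ass} holds,
\item $\alpha$ is locally Lipschitz,
\item the covariance $C$ is regular,
\item $\gamma:H\to L^2(F;H)$ is locally Lipschitz, or the jump covariance $J$ is regular.
\end{enumerate}
Then $K$ is invariant for the SPDE \eqref{SPDE} if and only if \eqref{c1}, \eqref{c2} and \eqref{c3} hold for all $h\in K$.

The same is true if (2)--(4) are replaced by the tail condition and the existence of a $C^1$ extension of $C$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-tail} it suffices to prove the last statement. Necessity follows from Lemmas \ref{lem-c12} and \ref{lem-c3}, and sufficiency from Lemma \ref{lem-suff} and Theorem \ref{thm-tangency}.
\end{proof}

The next result expresses \eqref{c3} in terms of normal vectors.

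\begin{theorem}\label{thm-normal}
Suppose that \eqref{c1} and \eqref{c2} hold at every point of $K$, and let $h\in K$. For $u\in\cN(h)$ the expression
\[
I(h,u):=\la u,\alpha(h)\ra-\frac12\sum_j\la u,DC(h)[e_j]e_j\ra-\int_E\la u,\gamma(h,x)\ra F(dx)
\]
is well defined in $(-\infty,\infty]$. Moreover:
\begin{enumerate}
\item If $h\in\cD(A)$, then \eqref{c3} holds at $h$ if and only if $\la u,Ah\ra+I(h,u)\le0$ for all $u\in\cN(h)$.
\item If $S_tK\subset K$ for all $t\ge0$, and $I(h,u)\le0$ for all $u\in\cN(h)$, then \eqref{c3} holds at $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
By homogeneity, let $u\in\cN^1(h)$. By \eqref{c1} we have $2\la u,z\ra\le\|z\|^2$ for $\nu(h,\cdot)$-almost all $z$. By Lemma \ref{lem-flow}, the curve
\[
\Phi(se_j,h)=h+s\lambda_je_j+\frac{s^2}2\lambda_jDC(h)[e_j]e_j+o(s^2)
\]
lies in $K$. Since $\la u,e_j\ra=0$ by \eqref{c2}, this gives $\la u,DC(h)[e_j]e_j\ra\le\lambda_j$. Consequently $I(h,u)$ is well defined, and
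\[
I(h,u)=\lim_{\eps\downarrow0}\la u,\alpha_\eps(h)\ra,\qquad\la u,\alpha_\eps(h)\ra\le I(h,u)+\tfrac12\Sigma_\eps.
\]
Both statements now follow from parts (2) and (3) of Lemma \ref{lem-ell}.
\end{proof}

\begin{remark}
Let $A=0$ and $\gamma=0$, and let $K$ have the Heine--Borel property. By Remark \ref{rem-HB}, the two theorems then apply to every continuous drift of linear growth. So they contain the characterization by normal vectors in \cite{AT}, for covariances of class $C^1$ and of arbitrary rank.
\end{remark}

\section{Sharpness of the invariance result}\label{sec-sharp}

We show that the modulus $\omega$ cannot be enlarged by any power of the logarithm. The use of a shrinking family of subspaces is inspired by Yorke's deterministic example \cite{Yorke}.

\begin{proposition}\label{prop-sharp}
Let $\kappa>1$. There are a Hilbert space $H$, a closed set $K\subset H$, and an equation \eqref{SPDE} with $A=0$, $\gamma=0$, constant drift and one-dimensional noise such that
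\begin{enumerate}
\item $\sigma$ is continuous and of linear growth, and $C$ is of class $C^1$ with
\[
\|DC(h)-DC(g)\|\le c\|h-g\|\log^\kappa(e+1/\|h-g\|),
\]
\item conditions \eqref{c1}--\eqref{c3} hold for all $h\in K$,
\item $K$ is not invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H:=\R\times\ell^2(\N;\mathbb C)$, regarded as a real Hilbert space. Let $a:(0,\infty)\to(0,\infty)$ be smooth, with $a(m)^2=\log^\kappa(1/m)$ for small $m$, and constant for large $m$. We set
\[
\alpha(s,v):=(1,0),\qquad\sigma(s,v):=(0,a(\|v\|^2)\,iv),\qquad\sigma(s,0):=0.
\]
Then $C$ is of class $C^1$, and $\|D^2C(s,v)\|\le c\log^\kappa(e+1/\|v\|)$ for $v\ne0$. Integration along segments gives (1).

Let $m:(0,\infty)\to(0,\infty)$ be the solution of $m'=a(m)^2m$ which is given by $m(s)=\exp(-((\kappa-1)s)^{-1/(\kappa-1)})$ for small $s$. The set
\[
K:=\{0\}\cup\{(s,v):s>0,\ \|v\|^2=m(s),\ v_k=0\text{ for all }k<1/s\}
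\]
is closed. At $h=0$ we have $C(0)=0$ and $d_K(t\alpha(0))\le\sqrt{m(t)}=o(t)$. By Lemma \ref{lem-minimax}, the conditions hold there.

Let $h=(s,v)\in K$ with $s>0$. The circle $\vartheta\mapsto(s,e^{i\vartheta}v)$ lies in $K$, which gives \eqref{c2}. The operator $C(h)$ has rank one, with $e_1=(0,iv/\|v\|)$, and $DC(h)[e_1]e_1=(0,-a(m(s))^2v)$. So for small $\eps$ we have $\alpha_\eps(h)=(1,\frac12a(m(s))^2v)$. This is the initial velocity of the curve
\[
t\mapsto\big(s+t,\sqrt{m(s+t)/m(s)}\,v\big),\quad t\ge0,
\]
which lies in $K$. Hence \eqref{c3} holds, and (2) is proved.

Suppose that $(t,v(t))$ is a $K$-valued solution starting at $0$. The coordinate $v_k$ vanishes on $[0,1/k)$, and it solves the linear equation $dv_k=ia(m(t))v_k\,dW$ on $[1/(2k),\infty)$. Hence it vanishes identically. This holds for all $k$, which contradicts $\|v(t)\|^2=m(t)>0$.
\end{proof}

\begin{remark}
The same set $K$, with $\sigma=0$ and $\alpha(s,v)=(1,\frac12a(\|v\|^2)^2v)$, shows that hypothesis (2) of Theorem \ref{thm-main} cannot be omitted either.
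\end{remark}

\begin{example}\label{ex-relaxed}
The relaxed distance in \eqref{c3} cannot be replaced by $d_K$. Let $H:=\R\times\ell^2$, and let $N^k$ be independent Poisson processes with rates $2^k$. The L\'evy process $(t,(2^{-k}N^k_t-t)_{k\in\N})$ solves an equation \eqref{SPDE} with $A=0$, $\sigma=0$, $\alpha=(1,0)$ and constant $\gamma$. The closed subgroup
\[
K:=\{(s,v):v_k+s\in2^{-k}\mathbb Z\text{ for all }k\}
\]
is invariant. Suppose that $\liminf_{t\downarrow0}d_K(t\alpha_\eps(0))/t<1$ for some $\eps$. Then there are $t_n\downarrow0$ and $g_n\in K$ such that $g_n/t_n$ converges weakly to a point $(s,v)$ with $s>0$. As $g_n\to0$, we get $v_k=-s$ for all $k$, which is impossible in $\ell^2$.
\end{example}

\section{Applications}\label{sec-app}

We first return to the cones studied in \cite{T22}. Let $K$ be of one of the following two types.
\begin{enumerate}
\item[(a)] $K=(H_1)_+\times H_2$, where $H_1$ is a separable abstract $L^2$-space and $H_2$ is a separable Hilbert space, possibly $\{0\}$. We may take $H_1$ to be a concrete $L^2$-space; see \cite[Sec.~10]{T22}.
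\item[(b)] $K$ is the cone of nonnegative functions in the Filipovi\'c space $H_w$, which has the norm $\|h\|^2=h(0)^2+\int_0^\infty h'(\xi)^2w(\xi)d\xi$. Here $w\ge1$ is an increasing $C^1$-function with $w^{-1/3}\in L^1(\R_+)$. The space $H_w$ embeds continuously and densely into $C([0,\infty])$.
\end{enumerate}
With $K^*$ the dual cone, we have $-\cN(h)=\{h^*\in K^*:\la h^*,h\ra=0\}$. For these cones, the conditions of \cite{T22} remain valid for square-root volatilities.

\begin{proposition}\label{prop-cones}
Let $K$ be of type (a) or (b). Suppose that the hypotheses of Theorem \ref{thm-main} hold, and that $S_tK\subset K$ for all $t\ge0$. If \eqref{c1} holds for all $h\in K$, and \eqref{cone-cond} holds for all $(h^*,h)\in K^*\times K$ with $\la h^*,h\ra=0$, then $K$ is invariant. For $A=0$ these conditions are also necessary.
\end{proposition}

\begin{proof}
The second part of \eqref{cone-cond} is \eqref{c2}. By Theorems \ref{thm-main} and \ref{thm-normal}, it suffices to show that \eqref{c2} implies $\la u,DC(h)[e]e\ra=0$ for $u\in\cN(h)$ and $e=e_j$. Note that $e\perp\cN(h)$.

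Suppose that $e'\in H$ satisfies $h+se'\in K$ for all small $|s|$. Then $u\in\cN(h+se')$, so $\la u,C(h+se')e\ra=0$, and therefore $\la u,DC(h)[e']e\ra=0$. It remains to approximate $e$ by such vectors $e'$, which is done by a standard truncation; cf.\ \cite{Mig}.

In case (a), the first component of $e$ vanishes almost everywhere on $\{h_1=0\}$. We truncate it at $\pm nh_1$ and let $n\to\infty$. In case (b), $e$ vanishes at all zeros of $h$ in $[0,\infty]$. Hence $h$ is bounded away from zero on the compact set $\{|e|\ge\delta\}$. So we may take $e':=(e-\delta)^+-(e+\delta)^-$, which converges to $e$ in $H_w$ as $\delta\downarrow0$.
\end{proof}

Our second application concerns affine and polynomial diffusions. The uniqueness argument is the method of moments, as in finite dimension \cite{FL}.

\begin{theorem}\label{thm-poly}
Let $K\subset H$ be closed, let the semigroup be pseudo-contractive, and let $\gamma=0$. Suppose that $\alpha$ is continuous and affine, and that $C$ agrees on $K$ with a continuous polynomial $H\to L_1(H)$ of degree at most two.
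\begin{enumerate}
\item The SPDE \eqref{SPDE} has a $K$-valued weak solution for every $h_0\in K$ if and only if \eqref{c2} and \eqref{c3} hold for all $h\in K$.
\item If $C$ is affine or $K$ is bounded, then $K$-valued weak solutions are unique in law.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is a special case of Theorem \ref{thm-main}. For the second, note that $\tr C(h)\le c(1+\|h\|)$ on $K$. Let $r$ be a $K$-valued weak solution, and fix a horizon $T$. Then $r_t=\Pi_tY_t$, where
\[
Y_t:=h_0+\int_0^tG_s\alpha(r_s)ds+\int_0^tG_s\sigma(r_s)dW_s.
\]
For $k\in\N$, It\^o's formula shows that the drift of $V_t:=(k^2+\|Y_t\|^2)^k$ is at most $ckV_t$ on $[0,T]$. Hence $\E\|Y_t\|^{2k}\le(ck)^{2k}$, and $\|Y_t\|$ has an exponential moment. So the law of $Y$ is determined by its joint moments.

We equip the continuous polynomials on $\cH$ of degree at most $k$ with the supremum norm over the unit ball. If $p$ is such a polynomial, then so is
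\[
y\mapsto\la Dp(y),G_s\alpha(\Pi_sy)\ra+\tfrac12\tr\big(D^2p(y)G_sC(\Pi_sy)G_s^*\big),
\]
and its norm is at most $c_k\|p\|$ for $s\le T$. Let $Y'$ come from a second solution with the same starting point. We claim that every product $\Xi(Y)=p_0(Y_{t_0})\cdots p_n(Y_{t_n})$ of continuous polynomials, with $0=t_0<\dots<t_n\le T$, has the same expectation for $Y$ and $Y'$. This is clear for $n=0$. If it holds for $n$, then
\[
d(t):=\sup_{\deg p\le k,\ \|p\|\le1}\big|\E[\Xi(Y)p(Y_t)]-\E[\Xi(Y')p(Y'_t)]\big|
\]
vanishes at $t_n$. By It\^o's formula, $d$ is continuous and $d(t)\le c_k\int_{t_n}^td(s)ds$ on $[t_n,T]$. Hence $d=0$, which completes the induction.
\end{proof}

\begin{remark}
Let $A=0$, and let $K=\ell^2_+\times H_2$ be the canonical state space of \cite{STY}. By Proposition \ref{prop-cones} and Theorem \ref{thm-poly}, the equation with affine drift and covariance is well posed in law on $K$ if and only if \eqref{cone-cond} holds. No compactly embedded subspace is needed.
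\end{remark}

Finally, we consider the Heath--Jarrow--Morton--Musiela equation for forward curves,
\begin{align}\label{HJMM}
dr_t=\Big(\frac d{d\xi}r_t+\sum_j\sigma^j(r_t)\int_0^\bullet\sigma^j(r_t)(\eta)d\eta\Big)dt+\sigma(r_t)dW_t,
\end{align}
on $H=H_w$, with the cone $K$ from (b). The translation semigroup is pseudo-contractive and preserves $K$; see \cite[App.~A]{T22}. For smooth Lipschitz volatilities, the following criterion is known from \cite{FTT-pos}.

\begin{proposition}
Suppose that $C$ is regular, and that $\tr C(h)\le c(1+\|h\|)$ and $\sigma^j(h)(\infty)=0$ for all $h\in K$ and all $j$. Then \eqref{HJMM} has a nonnegative weak solution for every nonnegative initial curve if and only if $\sigma^j(h)(\xi)=0$ for all $j$ whenever $h\in K$ and $h(\xi)=0$.
\end{proposition}

\begin{proof}
By \cite[Sec.~5.1]{Fil}, the mapping $f\mapsto f\int_0^\bullet f$ is a continuous quadratic mapping of $\{f\in H_w:f(\infty)=0\}$ into itself. Compose it with the orthogonal projection onto this subspace and polarize. The resulting bounded bilinear mapping induces a bounded linear operator $B:L_1(H)\to H$, and on $K$ the drift of \eqref{HJMM} is $\alpha=B\circ C$. So $\alpha$ is locally Lipschitz and of linear growth on $K$, even if $\sigma$ is not Lipschitz, and Theorem \ref{thm-main} applies.

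Necessity follows from \eqref{c2}, applied to point evaluations. For sufficiency, note that every $h^*\in K^*$ is a positive functional on a dense subspace of $C([0,\infty])$ which contains the constants. Hence it is a finite measure on $[0,\infty]$. If $\la h^*,h\ra=0$, this measure is carried by the zeros of $h$, where all $\sigma^j(h)$ and $\alpha(h)$ vanish. So \eqref{cone-cond} holds, and Proposition \ref{prop-cones} applies.
\end{proof}

\appendix

\section{From the martingale problem to a weak solution}\label{app}

This appendix supplies the last step in the proof of Theorem \ref{thm-tangency}. It relies on two representation theorems, each of which holds on an extension of the stochastic basis that preserves martingales.
\begin{itemize}
\item A point process whose compensator is the image of $ds\otimes F$ under a predictable mapping is the image, under the same mapping, of a Poisson random measure with compensator $ds\otimes F$ \cite[Thm.~II.7.4]{IW}.
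\item A continuous square integrable martingale which starts at zero and has quadratic variation $\int\Psi_s\Psi_s^*ds$, for a predictable process $\Psi$ of Hilbert--Schmidt operators on $U_0$, equals $\int\Psi_sdW_s$ for a Wiener process $W$ \cite[Thm.~8.2]{DPZ}.
\end{itemize}

\begin{lemma}\label{lem-rep}
Let $Y$ be a c\`adl\`ag process with the properties stated in Lemma \ref{lem-limit}. Then $r_t=\Pi_tY_t$ is a weak solution of \eqref{SPDE} on an extension of the stochastic basis.
\end{lemma}

\begin{proof}
Let $v\in\cH$, and let $\chi$ be a smooth radial bump function on $\cH$ which equals $1$ near $0$. The real and imaginary parts of $\chi(y/n)e^{i\la v,y\ra}$ belong to $\cT_0$, and their first two derivatives are bounded uniformly in $n$. By linear growth and dominated convergence, \eqref{MP} extends to $\varphi(y)=e^{i\la v,y\ra}$.

By \cite[Thm.~II.2.42]{JS}, each $\hat P_kY$ is therefore a special semimartingale. Its drift is $\hat P_kG_s\alpha(r_s)$, its diffusion matrix is $\hat P_kG_sC(r_s)G_s^*\hat P_k$, and its jump kernel is the image of $F$ under $\hat P_kG_s\gamma(r_{s-},\cdot)$, with the origin removed. It follows that
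\[
\mathcal M:=Y-h_0-\int_0^\bullet G_s\alpha(r_s)ds
\]
is a square integrable martingale. By monotone convergence, $\E\sum_{s\le t}\|\Delta Y_s\|^2<\infty$. We test the jump measures of $\hat P_kY$ with bounded continuous functions vanishing near $0$, and let $k\to\infty$. Dominated convergence shows that the jump kernel of $Y$ is the image of $F$ under $G_s\gamma(r_{s-},\cdot)$, with the origin removed.

The first representation theorem now provides $N$ such that
\[
\mathcal M-\int_0^\bullet\!\int_EG_s\gamma(r_{s-},x)\tilde N(ds,dx)
\]
is a continuous martingale. Its projections are the continuous martingale parts of the $\hat P_kY$, so its quadratic variation is $\int G_sC(r_s)G_s^*ds$. By the second theorem it equals $\int G_s\sigma(r_s)dW_s$. We apply $\Pi_t$ to the resulting equation for $Y_t$ and use $\Pi_tG_s=S_{t-s}$. This shows that $r$ is a weak solution.
\end{proof}

\end{document}
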